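\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Ubf}{\mathbf{U}}
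\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bsh}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}

\title{On Limits of Special Measures on Kuga Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of K.~Chen's equidistribution theorem for $\rho$-rigid $\Cbf$-special subvarieties of Kuga varieties, in a corrected form. A correction is unavoidable, since the compactness asserted in that theorem fails for a family of abelian eightfolds over a Shimura curve. We prove relative compactness and support convergence under the original hypotheses, and we prove compactness in every case in which it is true. The pure case is not assumed, and the usual analysis of parabolic subgroups is replaced by the intermediate value theorem.
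\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The equidistribution problem studied here comes from the following statement.

\begin{conjecture}[Andr\'e--Oort--Pink, cf.\ \cite{pink}]
A closed subvariety of a mixed Shimura variety contains only finitely many maximal special subvarieties.
\end{conjecture}

In the pure case, L.~Clozel and E.~Ullmo \cite{CU}, and then E.~Ullmo and A.~Yafaev \cite{UY}, proved equidistribution for special subvarieties whose Mumford--Tate groups have a fixed connected center $\Cbf$. K.~Chen \cite{chen} carried their method to Kuga varieties. His main theorem \cite[Theorem 0.2]{chen} asserts that the set $\Pscr'(S)$ of $\rho$-rigid $\Cbf$-special measures on $S$ is compact and has the support convergence property, where $S$ is a Kuga variety or its lattice space. His later paper \cite{chen2} applies the same method to general mixed Shimura varieties, with the translation by the unipotent radical held fixed. Beyond the theorem of S.~Mozes and N.~Shah \cite{MS}, the method has two ingredients:

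(1) finiteness lemmas for $\Cbf$-special subdata, taken from \cite{UY};

(2) a compact set meeting all $\Cbf$-special subvarieties, in which convergent base points are chosen. It is built in \cite{CU} from a criterion of S.~G.~Dani and G.~Margulis \cite{DM1} involving rational parabolic subgroups.

The proof below needs neither ingredient, and it uses no result of \cite{chen}. It does not assume the pure case, which it recovers when $\Vbf=0$. From ergodic theory we quote only the Mozes--Shah theorem and the tightness statement that accompanies it (Theorem \ref{MS}); the earlier proofs use both as well. The idea is to work in a minimal $\Qbb$-group containing conjugates of infinitely many of the given groups. There, a sequence of translates of the given measures can only equidistribute or lose all its mass. The group of translations is connected, so the second possibility never occurs.

\emph{The theorem of \cite{chen} is false as stated}, so it cannot be proved word for word. In Example \ref{counter}, torsion curves equidistribute in a bundle of real subtori which is not a complex subvariety. We prove all that is true in the statement, and determine exactly when the rest holds.

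The sections have the following content.

(1) Section 1 fixes the notation for Kuga data and canonical measures, and proves one lemma on symmetric spaces.

(2) Section 2 enlarges $\Pscr'(S)$ to a set $\Ascr(S)$ of \emph{admissible} measures, by no longer asking that the unipotent radical be stable under $\Cbf$. It contains the counterexample and the definitions needed for our main results.

\begin{theorem}\label{main}
Let $S$ be a connected Kuga variety defined by $\Vbf\rtimes_\rho(\Gbf,X^+)$, or its lattice space, and let $\Cbf\subset\Gbf$ be a $\Qbb$-torus.
\begin{enumerate}
\item The closure of $\Pscr'(S)$ in the space of probability measures on $S$ is compact, and it equals $\Ascr(S)$.
\item Let $(m_n)$ be a sequence in $\Pscr'(S)$, or in $\Ascr(S)$, converging to $m$. Then for every large $N$, $\Supp m$ is the archimedean closure of $\bigcup_{n\geq N}\Supp m_n$.
\item $\Pscr'(S)$ is compact if and only if the following holds:
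\begin{itemize}
\item[(R)] for every $\rho$-rigid $\Cbf$-special pure subdatum $(\Gbf',X'^+)$, each $\Gbf'^{\der}$-stable $\Qbb$-subspace of $\Vbf$ is stable under $\Cbf$.
\end{itemize}
Condition {\rm(R)} holds when $\rho(\Cbf)$ splits over $\Rbb$, but not in general.
\item The subset of $\Pscr'(S)$ given by totally $\rho$-rigid subdata is always compact.
\end{enumerate}
\end{theorem}

Total $\rho$-rigidity asks that the \emph{non-compact} factors of $\Gbf'^{\der}(\Rbb)$ have no common fixed vector other than $0$. By (2) and (4), the statement of \cite{chen} becomes true for all Kuga varieties and all $\Cbf$ once rigidity is understood in this sense. The union in (2) is printed over all $n>0$ in \cite{chen}; it has to be taken over a tail, because the first terms of a sequence are arbitrary.

\begin{corollary}\label{cor}
Let $Z$ be a subset of a connected Kuga variety, closed for the archimedean topology. Assume that $Z$ is complex analytic, or that {\rm(R)} holds. Then among the $\rho$-rigid $\Cbf$-special subvarieties contained in $Z$, only finitely many are maximal.
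\end{corollary}

So the case of the Andr\'e--Oort--Pink conjecture claimed in \cite{chen} holds with no extra hypothesis. For arbitrary closed sets, \cite[Corollary 0.3]{chen} fails in the same example.

(3) Section 3 proves the equidistribution of arbitrary translates, and treats lattice spaces.

(4) Section 4 treats Kuga varieties, by pushing these translates forward along a single orbit map.

\subsection*{Convention}
Bold letters denote linear $\Qbb$-groups, and the matching italic letter denotes the neutral component of the group of real points: $H=\Hbf(\Rbb)^+$, $V=\Vbf(\Rbb)$. We write $\Sbb=\Res_{\Cbb/\Rbb}\mathbb{G}_{\mathrm m}$. Spaces of probability measures carry the weak topology. It is metrizable, and push-forward along a continuous map is continuous. Numbered references to \cite{chen} and \cite{CU} follow the arXiv texts.

\section{Preliminaries}

We use the objects of \cite{chen}, keeping only the connected component in the notation.

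\begin{definition}\label{data}
(1) A \emph{pure datum} $(\Gbf,X^+)$ consists of a connected reductive $\Qbb$-group and a $G$-conjugacy class of homomorphisms $x:\Sbb\to\Gbf_\Rbb$, such that:
\begin{itemize}
\item[(a)] $\Ad\circ x$ has type $\{(-1,1),(0,0),(1,-1)\}$, and $\Int x(i)$ is a Cartan involution of $\Gbf^{\ad}_\Rbb$;
\item[(b)] $\Gbf^{\ad}$ has no compact $\Qbb$-factor;
\item[(c)] $\Gbf$ is the Mumford--Tate group of $X^+$, that is, the smallest $\Qbb$-subgroup through which all $x\in X^+$ factor.
\end{itemize}
The points with Mumford--Tate group $\Gbf$ are called \emph{Hodge generic}. They are dense in $X^+$.

(2) Let $\rho$ be a representation of $\Gbf$ on $\Vbf$ such that each $\rho\circ x$ has type $\{(-1,0),(0,-1)\}$. The connected center is required to act through an almost direct product of a split and a compact $\Qbb$-torus. The associated \emph{Kuga datum} $(\Pbf,Y^+)=\Vbf\rtimes_\rho(\Gbf,X^+)$ is given by
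$$\Pbf=\Vbf\rtimes_\rho\Gbf,\qquad Y^+=V\times X^+,\qquad (w,g)(u,x)=(w+gu,gx).$$
The point $(u,x)$ stands for the homomorphism $uxu^{-1}:\Sbb\to\Pbf_\Rbb$. We write $\pi$ for the projection to $(\Gbf,X^+)$. Its fiber over $x$ is $V$ with the complex structure $J_x=\rho(x(i))$. A \emph{subdatum} is a Kuga datum $(\Pbf',Y'^+)$ with $\Pbf'\subset\Pbf$ and $Y'^+\subset Y^+$. Its image under $\pi$ is a pure subdatum.
\end{definition}

Two standard facts will be used. First, a $\Qbb$-subspace $\Wbf\subset\Vbf$ is $\Gbf$-stable as soon as $J_xW=W$ for one Hodge generic $x$. Second, by the existence and conjugacy of Levi subgroups, a connected $\Qbb$-subgroup $\Qbf\subset\Pbf$ with $\pi(\Qbf)$ reductive has the form
\begin{equation}\label{levi}
\Qbf=(\Qbf\cap\Vbf)\rtimes v\,\pi(\Qbf)\,v^{-1},\qquad v\in\Vbf(\Qbb).
\end{equation}

\begin{definition}
Let $\Gamma\subset\Pbf(\Qbb)$ be a congruence subgroup preserving $Y^+$. The \emph{connected Kuga variety} is $M=\Gamma\bsh Y^+$, with projection $\wp:Y^+\to M$. Its \emph{lattice space} is $\Omega=\Gamma^\dag\bsh\Pbf^{\der}(\Rbb)^+$, where $\Pbf^{\der}=\Vbf\rtimes\Gbf^{\der}$ and $\Gamma^\dag=\Gamma\cap\Pbf^{\der}(\Rbb)^+$.

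A $\Qbb$-group is \emph{of type $\Hscr$} if it is connected and its quotient by the unipotent radical is semi-simple without compact $\Qbb$-factors. For such an $\Hbf\subset\Pbf^{\der}$, the orbit $\Gamma^\dag\bsh\Gamma^\dag H$ is closed and carries a unique $H$-invariant probability measure $\nu_\Hbf$ \cite{BHC}.

For $y\in Y^+$ let $\kappa_y:\Omega\to M$ be the orbit map $\Gamma^\dag g\mapsto\Gamma gy$. If $\nu g$ denotes the right translate of a measure $\nu$, then
\begin{equation}\label{shift}
\kappa_{gy*}\nu=\kappa_{y*}(\nu g).
\end{equation}
A subdatum $(\Pbf',Y'^+)$ defines the \emph{special subvariety} $\wp(Y'^+)$, which is closed and irreducible. Its \emph{canonical measure} is $\nu_{\Pbf'^{\der}}$ on $\Omega$, and $\kappa_{y*}\nu_{\Pbf'^{\der}}$ on $M$, for any $y\in Y'^+$.
\end{definition}

For a $\Qbb$-subgroup $\Gbf'\subset\Gbf$ put $X^+(\Gbf')=\{x\in X^+:x(\Sbb)\subset\Gbf'_\Rbb\}$. The next lemma is a classical use of the Cartan decomposition. It shows that a pure subdatum is determined by its group, so that no finiteness lemma is needed.

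\begin{lemma}\label{orbit}
Assume that $\Gbf'$ is connected and $X^+(\Gbf')\neq\emptyset$. Then $\Gbf'$ is reductive, $X^+(\Gbf')$ is a single $\Gbf'^{\der}(\Rbb)^+$-orbit, and the pair $(\Gbf',X^+(\Gbf'))$ satisfies \ref{data}{\rm(a)}.
\end{lemma}

\begin{proof}
Take $x\in X^+(\Gbf')$. The Cartan involution $\theta=\Int x(i)$ preserves the image of $\Gbf'_\Rbb$ in $\Gbf^{\ad}_\Rbb$. So this image is reductive, and $\theta$ restricts to a Cartan involution of it. Hence $\Gbf'$ is reductive. As $\Lie\Gbf'$ is a Hodge substructure of $\Lie\Gbf$, (a) follows.

Any $x'\in X^+$ can be written $\exp(a)x$ with $a\in\Lie\Gbf^{\der}_\Rbb$ and $\theta a=-a$. If $x'\in X^+(\Gbf')$, then $\exp(2a)=x'(i)x(i)^{-1}$ lies in $\Gbf'(\Rbb)$. Since $a$ is diagonalizable over $\Rbb$, an algebraic group containing $\exp(2a)$ contains $\exp(\Rbb a)$. Thus $X^+(\Gbf')=G'x$. Finally, the center of $G'$ fixes $x$.
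\end{proof}

\section{Rigid $\Cbf$-special and admissible objects}

Fix a $\Qbb$-torus $\Cbf\subset\Gbf$. As in \cite[2.1]{chen}, it acts on $\Vbf$ through a torus of the kind allowed in \ref{data}(2).

\begin{definition}
(1) Let $(\Gbf',X'^+)$ be a pure subdatum, and put $\Dbf=\Gbf'^{\der}$. It is \emph{$\Cbf$-special} if $\Cbf$ is the connected center of $\Gbf'$, and \emph{$\rho$-rigid} if $\Vbf^{\Dbf}=0$. It is \emph{totally $\rho$-rigid} if the product of the non-compact simple factors of $D$ fixes no non-zero vector of $V$. A Kuga subdatum has one of these properties if its image under $\pi$ does. For $S=\Omega$ or $M$, $\Pscr'(S)$ is the set of canonical measures of $\rho$-rigid $\Cbf$-special subdata.

(2) A connected $\Qbb$-subgroup $\Hbf\subset\Pbf^{\der}$ is \emph{admissible} if $\Dbf=\pi(\Hbf)$ is the derived group of a $\rho$-rigid $\Cbf$-special pure subdatum. By \ref{orbit} this subdatum is $(\Cbf\Dbf,X^+(\Cbf\Dbf))$. Using \eqref{levi} we write
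$$\Hbf=\Wbf\rtimes v\Dbf v^{-1},\qquad Y_\Hbf=(v+W)\times X^+(\Cbf\Dbf).$$
The group $\Hbf$ is of type $\Hscr$, and $Y_\Hbf$ is a single $H$-orbit. We put $\mu_\Hbf=\kappa_{y*}\nu_\Hbf$ for $y\in Y_\Hbf$. By \eqref{shift} this does not depend on $y$, and its support is the closure of $\wp(Y_\Hbf)$.

We write $m_\Hbf$ for $\nu_\Hbf$ if $S=\Omega$, and for $\mu_\Hbf$ if $S=M$. The set of these measures is $\Ascr(S)$.
\end{definition}

The proof of the next lemma, applied to a single group, also shows that $Y_\Hbf$ does not depend on the choice of $v$. The use of rigidity to locate $v$ is taken from \cite[2.5]{chen}.

\begin{lemma}\label{generate}
The $\Qbb$-group $\Lbf$ generated by a non-empty family of admissible groups $\Hbf_n$ is admissible, and $Y_{\Hbf_n}\subset Y_\Lbf$ for all $n$.
\end{lemma}

\begin{proof}
The group $\Dbf=\pi(\Lbf)$ is generated by the $\Dbf_n=\pi(\Hbf_n)$. Like each of them, it is connected and perfect, commutes with $\Cbf$, and has no non-trivial compact quotient over $\Qbb$. Put $\Gbf'=\Cbf\Dbf$. The set $X^+(\Gbf')$ contains every $X^+(\Cbf\Dbf_n)$, so its Mumford--Tate group is $\Gbf'$. By \ref{orbit}, $(\Gbf',X^+(\Gbf'))$ is a pure subdatum. Its derived group is $\Dbf$, its connected center is $\Cbf$, and $\Vbf^{\Dbf}\subset\Vbf^{\Dbf_n}=0$. So $\Lbf$ is admissible.

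Write $\Lbf=\Wbf\rtimes v\Dbf v^{-1}$ and $\Hbf_n=\Wbf_n\rtimes v_n\Dbf_nv_n^{-1}$. Clearly $\Wbf_n\subset\Wbf$. For its affine action on $\Vbf/\Wbf$, the group $\Hbf_n$ fixes the classes of both $v$ and $v_n$. Their difference lies in $(\Vbf/\Wbf)^{\Dbf_n}$, which is zero by rigidity and complete reducibility. Hence $v_n+W_n\subset v+W$.
\end{proof}

\begin{lemma}\label{special}
We have $\Pscr'(S)\subset\Ascr(S)$. For $\Hbf$ admissible, $m_\Hbf$ belongs to $\Pscr'(S)$ if and only if $\Wbf=\Hbf\cap\Vbf$ is stable under $\Cbf$.
\end{lemma}

\begin{proof}
Let $(\Pbf',Y'^+)$ be $\rho$-rigid and $\Cbf$-special, with $\Pbf'=\Wbf\rtimes v\Gbf'v^{-1}$. By rigidity $\Hbf=\Pbf'^{\der}$ equals $\Wbf\rtimes v\Gbf'^{\der}v^{-1}$. It is admissible, and $\Wbf$ is $\Cbf$-stable. For $y=(u,x)\in Y'^+$, the element $y(-1)\in\Pbf'(\Rbb)$ acts on $V$ by $w\mapsto 2u-w$ and preserves $v+W$. Hence $u\in v+W$, and $Y'^+=Y_\Hbf$. Conversely, if $\Hbf$ is admissible and $\Wbf$ is $\Cbf$-stable, then $(\Wbf\rtimes v\Cbf\Dbf v^{-1},Y_\Hbf)$ is a $\rho$-rigid $\Cbf$-special subdatum with derived group $\Hbf$.

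It remains to see that $\Wbf$ is $\Cbf$-stable when $m_\Hbf=m_{\Hbf'}$ and $\Hbf'$ comes from a subdatum. On $\Omega$ we get $\Hbf=\Hbf'$ by comparing the supports near the origin. On $M$, almost every point of $Y_\Hbf$ lies in one of the countably many closed real analytic submanifolds $\gamma Y_{\Hbf'}$, $\gamma\in\Gamma$. So one of them contains $Y_\Hbf$. By symmetry the dimensions agree, and $Y_\Hbf=\gamma Y_{\Hbf'}$. The fibers of $Y_\Hbf$ are therefore complex, that is, $J_xW=W$ for all $x\in X^+(\Cbf\Dbf)$. Thus $\Wbf$ is stable under $\Cbf\Dbf$.
\end{proof}

\begin{lemma}\label{sufficient}
Let $(\Cbf\Dbf,X'^+)$ be a $\Cbf$-special pure subdatum with derived group $\Dbf$. If $\rho(\Cbf)$ splits over $\Rbb$, or if the subdatum is totally $\rho$-rigid, then every $\Dbf$-stable $\Qbb$-subspace $\Wbf\subset\Vbf$ is $\Cbf$-stable.
\end{lemma}

\begin{proof}
We show that $J_xW=W$ for $x\in X'^+$. In the first case we argue as in \cite[2.3]{chen}. The unit circle of $\Sbb$ maps trivially to the $\Rbb$-split torus $\rho(\Cbf\Dbf)/\rho(\Dbf)$, so $J_x\in\rho(\Dbf)(\Rbb)$.

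In the second case let $\pfrak\subset\Lie D$ be the $(-1)$-eigenspace of $\Ad x(i)$. The non-compact factors have Lie algebra $\nfrak=\pfrak+[\pfrak,\pfrak]$, and they fix no non-zero vector. So $W=\nfrak W=\pfrak W$. For $b\in\pfrak$, the operator $\rho(b)$ anticommutes with $J_x$. Conjugation by $\rho(x(e^{i\pi/4}))=(1+J_x)/\sqrt2$ therefore sends it to $J_x\rho(b)$. This conjugation preserves $\rho(\pfrak)$, whence $J_xW=J_x\pfrak W=\pfrak W=W$.
\end{proof}

Compact real factors can produce subspaces which are stable under monodromy and are not Hodge substructures. This is familiar from non-rigid abelian schemes, see \cite[4.4]{deligne} and \cite{faltings}. The following example is of that kind.

\begin{example}\label{counter}
Let $F=\Qbb(\sqrt2)$ and $E=F(i)$. Let $\Ubf$ be $E^2$, viewed as a $\Qbb$-vector space, and let $\Dbf$ be the special unitary group of the form $z_1\bar z_1-\sqrt2\,z_2\bar z_2$, viewed as a $\Qbb$-group:
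$$\Dbf(\Qbb)=\left\{\begin{pmatrix}a&\sqrt2\,\bar b\\ b&\bar a\end{pmatrix}:\ a,b\in E,\ \ a\bar a-\sqrt2\,b\bar b=1\right\}.$$
It is $\Qbb$-simple, and $D=\mathrm{SU}(1,1)\times\mathrm{SU}(2)$ acts factorwise on $U=\Cbb^2\oplus\Cbb^2$. Put
$$x(z)=\big(\diag(z,\bar z),\ \diag(z,z)\big).$$
Let $X^+$ be the $D$-conjugacy class of $x$, which is a disc, and let $\Gbf\subset\mathbf{GL}(\Ubf)$ be its Mumford--Tate group.

Let $\Tbf$ be the torus of scalars $t\in E^\times$ with $t\bar t\in\Qbb^\times$. It is isogenous to the product of $\mathbb{G}_{\mathrm m}$ and a compact torus. Since $x(z)\in(|z|,z)D$, we have $\Gbf\subset\Tbf\Dbf$. The commutators $dx(z)d^{-1}x(z)^{-1}$ with $d\in D$ lie in $\Gbf(\Rbb)$ and generate $\mathrm{SU}(1,1)$, so $\Gbf\supset\Dbf$ by $\Qbb$-simplicity. Thus $\Gbf=\Cbf\Dbf$, with connected center $\Cbf\subset\Tbf$. Conditions \ref{data}(a) and (b) are read off from the formula for $x$. Taking $\Vbf=\Ubf\oplus\Ubf$, we obtain a Kuga datum. It is $\Cbf$-special, and it is $\rho$-rigid because $-1\in\Dbf(\Qbb)$.

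The $E$-antilinear bijection $j(z_1,z_2)=(\sqrt2\,\bar z_2,\bar z_1)$ commutes with the matrices above. So its graph
$$\Wbf=\{(u,ju):u\in\Ubf\}\subset\Vbf$$
is a $\Dbf$-stable $\Qbb$-subspace. On the second summand $\Cbb^2$ of $U$, $x(i)$ is multiplication by $i$, which anticommutes with $j$. Hence $J_xW\neq W$. So $\Wbf$ is not stable under $\Cbf$, and (R) fails.
\end{example}

\begin{remark}
In this example put $\Hbf=\Wbf\rtimes\Dbf$. The subdata $(w\Gbf w^{-1},\{w\}\times X^+)$ with $w\in\Wbf(\Qbb)$ are $\rho$-rigid and $\Cbf$-special. They define torsion curves in $M$. For the explicit sequence $(w_n)$ of Section 3, their measures converge to $m_\Hbf$, which is not in $\Pscr'(S)$ by \ref{special}. This contradicts \cite[Theorem 0.2]{chen}, both for $\Omega$ and for $M$.

These curves are dense in $Z=\wp(W\times X^+)$, which is compact because $\Dbf$ is anisotropic. The set $Z$ is not complex analytic. Indeed, its preimage in $V\times\{x\}$ contains $W$ and is a countable union of affine spaces of dimension $\dim W$, so it does not contain $W+J_xW$. Hence $Z$ is not a finite union of special subvarieties, which contradicts \cite[Corollary 0.3]{chen}.

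The gap is in the proof of \cite[3.5(2)]{chen}. There the unipotent radical of the limit group is taken to be $\Cbf$-stable because $\Cbf$ commutes with the semi-simple part. This only shows that $\Cbf$ permutes the subspaces stable under that part.
\end{remark}

We now deduce the corollary from the main theorem.

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $M_1,M_2,\dots$ are distinct and maximal. By \ref{main}(1) and (2), after passing to a subsequence, there is an admissible $\Lbf=\Wbf\rtimes v\Dbf v^{-1}$ with $M_n\subset\Supp\mu_\Lbf\subset Z$ for all $n$. Let $\Wbf'$ be the $\Cbf\Dbf$-module generated by $\Wbf$. The $\rho$-rigid $\Cbf$-special subvariety
$$M'=\wp\big((v+W')\times X^+(\Cbf\Dbf)\big)$$
contains every $M_n$. So it suffices to prove $M'\subset Z$. Under (R) this is clear, as $\Wbf'=\Wbf$.

Let $Z$ be complex analytic, and let $x\in X^+(\Cbf\Dbf)$ be Hodge generic. The set $Z_x=\{u\in V:\wp(v+u,x)\in Z\}$ is closed, complex analytic for $J_x$, and invariant under the lattice $\Gamma\cap V$. Choose a maximal $\Qbb$-subspace $\Ubf\supset\Wbf$ with $U\subset Z_x$. By analyticity $Z_x$ contains $U+J_xU$. By Kronecker's theorem it contains the smallest rational subspace containing $U+J_xU$. Maximality gives $J_xU=U$, so $\Ubf$ is $\Cbf\Dbf$-stable and $W'\subset Z_x$. Hodge generic points are dense and $Z$ is closed, so $M'\subset Z$.
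\end{proof}

The main theorem reduces to the following statement, which is proved for $\Omega$ in Section 3 and for $M$ in Section 4.

\begin{proposition}\label{key}
{\rm(A)} Let $(\Hbf_n)$ be a sequence of admissible groups. After passing to a subsequence, there is an admissible $\Lbf$, containing a $\Gamma$-conjugate of each $\Hbf_n$, such that $m_{\Hbf_n}\to m_\Lbf$ and $\Supp m_{\Hbf_n}\subset\Supp m_\Lbf$ for all $n$.

{\rm(B)} Every element of $\Ascr(S)$ is a limit of elements of $\Pscr'(S)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming \ref{key}]
(1) By (A), $\Ascr(S)$ is compact. By \ref{special} and (B), $\Pscr'(S)$ is a dense subset of it.

(2) If $\Supp m_n\not\subset\Supp m$ for infinitely many $n$, then (A) applied to these terms gives a contradiction. Conversely, an open set meeting $\Supp m$ has positive $m_n$-measure for large $n$.

(3) By (1), $\Pscr'(S)$ is compact exactly when it equals $\Ascr(S)$. By \ref{special} this is condition (R). The last sentence is \ref{sufficient} and \ref{counter}.

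(4) If the $\Hbf_n$ in (A) come from totally $\rho$-rigid subdata, then the pure subdatum of $\Lbf$ is totally $\rho$-rigid, because a non-compact simple Lie algebra maps trivially to a compact one. By \ref{sufficient} and \ref{special}, $m_\Lbf$ is the canonical measure of a totally $\rho$-rigid $\Cbf$-special subdatum.
\end{proof}

\section{Proof of the main theorem: lattice spaces}

We quote the following two results, which hold for every connected Lie group.

\begin{theorem}\label{MS}
Let $\Lambda$ be a lattice in a connected Lie group $L$. Let $(\lambda_n)$ be probability measures on $\Lambda\bsh L$, each invariant and ergodic under some unipotent one-parameter subgroup.
\begin{itemize}
\item[(a)] {\rm(Dani--Margulis)} If all the supports meet a fixed compact set, then a subsequence converges to a probability measure.
\item[(b)] {\rm(Mozes--Shah)} If $(\lambda_n)$ converges to a probability measure $\lambda$, then $\Supp\lambda$ is an orbit of the stabilizer of $\lambda$ in $L$. Moreover there are $\varepsilon_n\to1$ in $L$ such that $\Supp\lambda_n\subset(\Supp\lambda)\varepsilon_n$ for large $n$.
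\end{itemize}
\end{theorem}

Part (a) is \cite[Theorem 6.1]{DM2}, applied to Birkhoff generic points in a compact neighborhood of the given set. Part (b) is \cite[Theorem 1.1]{MS}, which rests on Ratner's measure classification.

The theorem applies to $\nu_\Hbf$ and its translates when $\Hbf$ is of type $\Hscr$. Indeed, a function invariant under all unipotent elements of $H$ descends to the semi-simple quotient, where it is almost everywhere constant by \cite[Lemme 2.3]{CU}. A single unipotent one-parameter subgroup then acts ergodically; see \cite{MS} or \cite[\S2.1]{CU}.

Part (1) of the next proposition is a form of \cite[Proposition 2.5]{CU}. Statements like (2) are usually obtained from non-divergence criteria involving parabolic subgroups or centralizers, cf.\ \cite{CU,EMS,DGU}. We have not seen the connectedness argument of Step 3 used for this purpose.

\begin{proposition}\label{translates}
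Let $\Hbf_n\subset\Lbf\subset\Pbf^{\der}$ be of type $\Hscr$. Put $\Lambda=\Gamma\cap L$ and $\nu_n=\nu_{\Hbf_n}$.
\begin{enumerate}
\item If no proper $\Qbb$-subgroup of $\Lbf$ contains $\Hbf_n$ for infinitely many $n$, then $\nu_n\to\nu_\Lbf$.
\item If no proper $\Qbb$-subgroup of $\Lbf$ contains a $\Lambda$-conjugate of $\Hbf_n$ for infinitely many $n$, then $\nu_ng_n\to\nu_\Lbf$ for \emph{every} sequence $(g_n)$ in $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the closed orbit $\Lambda\bsh L\subset\Omega$. In case (1) we put $g_n=1$.

\emph{Step 1: if a subsequence of $(\nu_ng_n)$ converges to a probability measure $\lambda$, then $\lambda=\nu_\Lbf$.}
Choose a point $\Lambda g\in\Supp\lambda$, and let $B\subset L$ be the stabilizer of $\lambda g^{-1}$. By \ref{MS}(b), $\Lambda B$ is closed, and for large $n$ in the subsequence
$$\Lambda H_n\subset\Lambda Bb_n,\qquad b_n=g\varepsilon_ng_n^{-1}.$$
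The left side contains $1$, so $Bb_n=B\gamma_n$ for some $\gamma_n\in\Lambda$. Hence $\gamma_nH_n\gamma_n^{-1}\subset\Lambda B$. The closed countable orbit $\Lambda B/B$ is discrete in $L/B$ by Baire's theorem. As $H_n$ is connected, we get $\gamma_nH_n\gamma_n^{-1}\subset B$.

In case (1) we can take $\gamma_n=1$. Indeed, the points $\Lambda\varepsilon_n^{-1}$ lie in the closed set $\Supp\lambda$, so we may choose $g=1$. Then $b_n^{-1}=\varepsilon_n^{-1}\in\Lambda B$ tends to $1$, and discreteness gives $b_n\in B$ for large $n$.

In both cases the hypothesis says that these groups $\gamma_n\Hbf_n\gamma_n^{-1}$ generate $\Lbf$. So their Lie algebras generate $\Lie\Lbf$ \cite[\S7]{borel}. Thus $B=L$ and $\lambda=\nu_\Lbf$.

\emph{Step 2: if the supports of the $\nu_ng_n$ meet a fixed compact set, then $\nu_ng_n\to\nu_\Lbf$.}
By \ref{MS}(a) and Step 1, every subsequence has a further subsequence converging to $\nu_\Lbf$. This proves (1), because each $\Supp\nu_n$ contains the origin.

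\emph{Step 3: in case {\rm(2)}, no translate escapes.}
Fix $f\in C_c(\Lambda\bsh L)$ with $\int f\,d\nu_\Lbf=1$, and consider the continuous functions
$$\varphi_n:L\to\Rbb,\qquad\varphi_n(g)=\int f\,d(\nu_ng).$$
By (1), $\varphi_n(1)\to1$. Suppose that $\varphi_n(g_n)=0$ for infinitely many $n$. Since $L$ is connected, for infinitely many $n$ there is $a_n\in L$ with $\varphi_n(a_n)=1/2$. The supports of these $\nu_na_n$ meet $\Supp f$. Step 2, applied to them, gives $\varphi_n(a_n)\to1$, which is absurd. So $\Supp(\nu_ng_n)$ meets $\Supp f$ for all large $n$, and Step 2 gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $S=\Omega$]
(A) Let $\Lbf\subset\Pbf^{\der}$ be a connected $\Qbb$-subgroup of least dimension containing $\Hbf_n$ for infinitely many $n$, and keep only these terms. They generate $\Lbf$ by minimality, so $\Lbf$ is admissible by \ref{generate}. Minimality also gives the hypothesis of \ref{translates}(1), so $\nu_{\Hbf_n}\to\nu_\Lbf$. The inclusion of supports is clear.

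(B) Let $\Hbf=\Wbf\rtimes v\Dbf v^{-1}$ be admissible. Choose a basis $e_1,\dots,e_r$ of $\Wbf(\Qbb)$, and put
$$w_n=\sum_{k=1}^r n^{-k}e_k,\qquad\Hbf_n=(v+w_n)\Dbf(v+w_n)^{-1}\subset\Hbf.$$
Since $\Hbf_n\cap\Vbf=0$, the measures $m_{\Hbf_n}$ lie in $\Pscr'(S)$ by \ref{special}. Let $\Lbf$ be generated by infinitely many of the $\Hbf_n$. By \ref{generate}, the corresponding $w_n$ lie in one coset of $\Lbf\cap\Vbf$. An affine hyperplane of $\Wbf$ contains at most $r$ of the $w_n$, since a non-zero polynomial of degree at most $r$ has at most $r$ roots. Hence $\Lbf\cap\Vbf=\Wbf$ and $\Lbf=\Hbf$. Now \ref{translates}(1) gives $\nu_{\Hbf_n}\to\nu_\Hbf$.
\end{proof}

\section{Proof of the main theorem: Kuga varieties}

The measures $\mu_{\Hbf_n}$ are defined with different base points, which may be unbounded. By \eqref{shift} a change of base point is a translation, and \ref{translates}(2) allows all translations.

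\begin{proof}[Proof of Proposition \ref{key} for $S=M$]
(A) Let $\Delta$ be the group of $\delta\in\Gamma^\dag$ such that $\pi(\delta)$ centralizes $\Cbf$. If $\Hbf$ is admissible and $\delta\in\Delta$, then $\delta\Hbf\delta^{-1}$ is admissible, with orbit $\delta Y_\Hbf$ and measure $\nu_\Hbf\delta^{-1}$ on $\Omega$. By \eqref{shift} it defines the same measure on $M$ as $\Hbf$.

Let $\Lbf\subset\Pbf^{\der}$ be a connected $\Qbb$-subgroup of least dimension containing a $\Delta$-conjugate of $\Hbf_n$ for infinitely many $n$. Keep only these terms, and replace them by their conjugates in $\Lbf$. They generate $\Lbf$ by minimality. By \ref{generate}, $\Lbf$ is admissible and $Y_{\Hbf_n}\subset Y_\Lbf$, which gives the inclusion of supports.

Since $\pi(\Lbf)$ centralizes $\Cbf$, we have $\Gamma\cap L\subset\Delta$. So minimality gives the hypothesis of \ref{translates}(2). Fix $y\in Y_\Lbf$. As $Y_\Lbf=Ly$, there are $g_n\in L$ with $g_ny\in Y_{\Hbf_n}$, and then
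$$\mu_{\Hbf_n}=\kappa_{y*}(\nu_{\Hbf_n}g_n)\longrightarrow\kappa_{y*}\nu_\Lbf=\mu_\Lbf.$$

(B) Take $\Hbf$, $w_n$ and $\Hbf_n$ as in the proof of (B) for $\Omega$, and fix $y=(v,x)\in Y_\Hbf$. Then $w_ny\in Y_{\Hbf_n}$. Since $\nu_{\Hbf_n}\to\nu_\Hbf$ and $w_n\to0$, we get $\mu_{\Hbf_n}=\kappa_{y*}(\nu_{\Hbf_n}w_n)\to\kappa_{y*}\nu_\Hbf=\mu_\Hbf$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
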